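# Complete Intersections and Pinching of the Normal Bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X^n\subset\mathbb{CP}^{n+a}$ be a smooth variety with normal bundle $N$, and let $1\le e\le d$ be integers such that $N(-e)$ and $N^*(d)$ are nef. We prove that $X$ is a complete intersection if $n\ge (k+2)a+k+(d-e)$, where $k=\lfloor d/e\rfloor$. For $d<2e$ the condition reads $n>3a+(d-e)$, and places no bound on the degree of $X$ or of its equations.

The proof rests on a theorem of Barth–Larsen type for vector bundles. On any smooth variety of small codimension, a bundle of small rank whose nef thresholds are close together is an iterated extension of powers of the hyperplane bundle.

## §0. Introduction

**Varieties of small codimension**

Hartshorne [H2] conjectured that a smooth variety $X^n\subset\mathbb{CP}^{n+a}$ with $n>2a$ is a complete intersection. Landsberg obtained the following result from the geometry of the second fundamental form.

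**Theorem ([L], 6.29).** *Let the ideal of $X$ be generated by quadrics and let $b=\dim X_{sing}$. If $n-(b+1)>3a-3$, then $X$ is a complete intersection.*

Ionescu and Russo [IR] later proved the conjecture for smooth varieties cut out by quadrics. Much less is available for equations of degree at most $d\ge3$. Bertram, Ein and Lazarsfeld [BEL] showed that $X$ is arithmetically Cohen–Macaulay if $ad\le n+a$. Park [Pa] showed that $X$ is a complete intersection once $n$ exceeds an explicit polynomial of degree $d$ in $a$. Fedorov [Fe] recently settled the case $\deg X<n$. In each of these results the hypotheses force $X$ to be Fano.

Other criteria allow varieties of general type. They assume codimension two [R], a small number of equations ([F1], [N]), or a normal bundle that already splits ([F2], [Bă]).

**Pinching**

The normal bundle of a complete intersection of hypersurfaces of degrees between $e$ and $d$ satisfies
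$$
N(-e)\ \text{ and }\ N^*(d)\ \text{ are nef.}\tag{0.1}
$$
Every smooth variety satisfies (0.1) for some $e$ and $d$. One may take $e=1$, and for $d$ the largest degree in a system of equations. We show that in small codimension, (0.1) characterizes complete intersections.

**Theorem 5.1.** *Let $X^n\subset\mathbb P^{n+a}$ be a smooth variety satisfying (0.1) for integers $1\le e\le d$, and let $k=\lfloor d/e\rfloor$. If*
$$n\ge (k+2)a+k+(d-e),$$
*then $X$ is a complete intersection of hypersurfaces of degrees between $e$ and $d$.*

Only the ratio and the difference of $d$ and $e$ enter.

**Corollary 5.2.** *If (0.1) holds with $d<2e$, and $n>3a+(d-e)$, then $X$ is a complete intersection.*

The coefficient $3$ is the one in Landsberg's theorem, but now the degrees may be arbitrarily large. Nothing is assumed about the number of equations, projective normality, or depth. The next two consequences make no reference to nefness.

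**Corollary 5.3.** *Let $X$ be smooth and cut out by equations of degree at most $d$, with $K_X=\mathcal O(ad-n-a-1-w)$. If $w<d/2$ and $n>3a+w$, then $X$ is a complete intersection.*

**Corollary 5.4.** *Let $X$ be any variety cut out by equations of degree at most $d$, and let $b=\dim X_{sing}$. If $n-(b+1)\ge(d+2)a+2d-1$, then $X$ is a complete intersection.*

These results do not prove Hartshorne's conjecture. The dimension must still grow with $d/e$ and with $d-e$, and for quadrics the bounds of [L] and [IR] are better than (5.4). See (5.6) for the role of the two terms.

**Overview**

Theorem 5.1 is the case $E=N(-e)$ of a statement about arbitrary bundles, followed by a lifting argument.

**Theorem 4.3.** *Let $X^n\subset\mathbb P^{n+a}$ be smooth with $N(-e)$ nef, $e\ge1$. Let $E$ be a bundle of rank $r$ on $X$ with $E$ and $E^*(w)$ nef, and let $k=\lfloor w/e\rfloor+1$. Assume*
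$$n\ge r+k(a+1)+\max(r-1,\,a+w)\quad\text{and}\quad n\ge\max(3,k+1)\,r-3.$$
*Then $E$ has a filtration by subbundles with quotients $\mathcal O(\alpha)$, $0\le\alpha\le w$. If $w<e$, then $E$ is the direct sum of these quotients.*

Taking $e=1$, the filtration exists on every smooth $X$ with $n\ge(w+3)(a+r+1)$.

In §1 we collect vanishing theorems. In §2 we use the ambient space to build $E^*$ from line bundles and very negative remainder terms. This takes the place of a resolution of the diagonal of $X$, and it makes no use of the sign of $K_X$. In §3 we deduce that $E$ is built, in the derived category, from shifts of $\mathcal O(w),\dots,\mathcal O$, in this order.

It remains to remove the shifts. In §4 we show that an odd shift, combined with $\Lambda^{r+1}E=0$, forces a power of the hyperplane class to vanish. For a well-chosen odd shift the exponent is at most $n$, which is impossible. In §5 we turn the resulting splitting of $N$ into equations.

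**Origins of the method.** The vanishing theorems are those of Le Potier [LP] and Sommese [S], in the form used by Ein and Lazarsfeld [EL]. The treatment of $S^jN^*$ in (1.5) follows [SZ] and [BBLSZ]. Section 2 uses Beilinson's resolution [Be], much as in the work of Arapura [A] on partial regularity. Section 3 is a version of Horrocks' procedure of killing cohomology [Ho]. Exterior powers were used to bound the ranks of bundles given by monads in [KPR]. The trace identity in §4 is the fundamental one of Procesi and Razmyslov (see [Pr]), applied to Atiyah classes. The passage from a split normal bundle to a complete intersection goes back to Faltings [F2].

**Notation.** Varieties are complex, reduced and irreducible, and "cut out" is meant scheme-theoretically. We set $b=-1$ for a smooth variety. Except in (5.4), $\iota:X^n\hookrightarrow\mathbb PV=\mathbb P^{n+a}$ is smooth with $n>a\ge1$ and ideal sheaf $\mathcal I$, and $e\ge1$ is an integer such that $N(-e)$ is nef.

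Sheaves and cohomology groups are on $X$ unless another space is indicated. $D(X)$ is the bounded derived category of coherent sheaves, and $H^i$ of a complex means hypercohomology. Chern classes lie in $\bigoplus_p H^p(\Omega^p)$, and $h=c_1(\mathcal O(1))$. Thus $h^p\ne0$ for $p\le n$.

## §1. Vanishing theorems

**Lemma 1.1 (Le Potier, Sommese).** *Let $G_1,\dots,G_m$ be bundles of ranks $r_1,\dots,r_m$ whose duals are nef, and let $t<0$.*

1. *If $1\le j_s\le r_s$ for all $s$, then $H^i(\Lambda^{j_1}G_1\otimes\cdots\otimes\Lambda^{j_m}G_m(t))=0$ for $i<n-\sum(r_s-j_s)$.*
2. *$H^q(\Omega^p\otimes G_1(t))=0$ for $p+q\le n-r_1$.*

*Proof.* Part 2 is the Serre dual of Le Potier's theorem for the ample bundle $G_1^*(-t)$.

For part 1, let $\pi:Z\to X$ be the fiber product of the bundles of rank one quotients of the $G_s^*$. The line bundle $L=\mathcal O_Z(j_1,\dots,j_m)\otimes\pi^*\mathcal O(-t)$ is ample. Put $p=n+\sum(j_s-1)$. The bundle $\Omega_Z^p$ is filtered by tensor products of forms on $X$ and of relative forms of degrees $p_1,\dots,p_m$.

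By Bott's formula, such a product twisted by $L$ has no direct images if some $p_s\ge j_s$. The only other product has all $p_s=j_s-1$ and has degree $n$ on $X$. Hence
$$R\pi_*(\Omega^p_Z\otimes L)=K_X\otimes\Lambda^{j_1}G_1^*\otimes\cdots\otimes\Lambda^{j_m}G_m^*(-t).$$
By the Akizuki–Nakano theorem its cohomology vanishes in degrees greater than $\dim Z-p=\sum(r_s-j_s)$. Now apply Serre duality. ∎

Barth [Ba] and Ogus [O] proved that $\mathbb PV\setminus X$ has cohomological dimension less than $2a$. By formal duality ([H1], III.3.4) this gives, for all $t$,
$$
H^i(\mathbb PV,\mathcal O(t))\ \xrightarrow{\ \sim\ }\ \varprojlim_j H^i\big((\mathcal O_{\mathbb PV}/\mathcal I^j)(t)\big)\qquad\text{for } i<n-a.\tag{1.2}
$$

**Lemma 1.3.** *Let $0<i<n-a$. If $H^{i+1}(S^jN^*(t))=0$ for all $j\ge1$, then $H^i(\mathcal O(t))=0$.*

*Proof.* Since $\mathcal I^j/\mathcal I^{j+1}=S^jN^*$, the transition maps in (1.2) are surjective. So the limit, which is zero, maps onto $H^i(\mathcal O(t))$. ∎

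Let $\hat\Omega$ be the bundle on $X$ of one-forms on the punctured cone over $X$ that are homogeneous of degree zero. There are exact sequences
$$
0\to N^*\to V^*\otimes\mathcal O(-1)\to\hat\Omega\to0,\qquad
0\to\Omega^{p}\to\Lambda^{p}\hat\Omega\to\Omega^{p-1}\to0.\tag{1.4}
$$
In the second sequence the surjection is contraction with the Euler field, and the connecting map is multiplication by $\pm h$.

**Lemma 1.5.** *$H^i(\mathcal O(t))=0$ for $t<e$ and $0<i<n-a$.*

*Proof.* The bundle $S^{l+1}N^*$ is a summand of $N^*\otimes S^lN^*$. By (1.3) it suffices to show that $H^i(N^*\otimes S^lN^*(t))=0$ for $l\ge0$ and $i\le n-a$.

The first sequence in (1.4) gives a right resolution of $S^lN^*$ whose $p$-th term is $S^{l-p}V^*\otimes\Lambda^p\hat\Omega(p-l)$, for $0\le p\le l$. By the second sequence, we need only the vanishing of
$$H^{i-p}\big(\Omega^{p'}\otimes N^*(t+p-l)\big),\qquad p'\in\{p-1,p\}.$$
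This follows from part 2 of (1.1) with $G_1=N^*(e)$. ∎

**Lemma 1.6.** *If $t\neq0$, then multiplication by $h$ is zero on $H^q(\Omega^p(t))$ for all $p,q$.*

*Proof.* A local section of $\Omega^p(t)$ is a $p$-form $\eta$ on the cone which is homogeneous of degree $t$ and is killed by contraction with the Euler field. By Cartan's formula, the contraction of $d\eta$ is $t\eta$. Thus $\eta\mapsto d\eta/t$ splits $\Lambda^{p+1}\hat\Omega(t)\to\Omega^p(t)$ as a map of sheaves of vector spaces, and the connecting maps vanish. ∎

## §2. Building a bundle from the ambient space

**Definition 2.1.** A *tower* for an object $A$ of a derived category is a sequence of morphisms $0=A_0\to A_1\to\cdots\to A_s=A$. Its *layers* are the cones of the maps $A_{l-1}\to A_l$. We say that $A$ is *built from* a class of objects if it has a tower whose layers are finite direct sums of objects of that class. Shifts are allowed only when they are listed in the class.

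Being built from a class is transitive, by the octahedral axiom. A cohomological functor that vanishes on a class vanishes on everything built from it.

**Lemma 2.2.** *Let $A\in D(\mathbb P^m)$ satisfy $H^i(\mathbb P^m,A(t))=0$ for all $t<0$ and $i<\nu$. Then $A$ is built from the objects $\mathcal O_{\mathbb P^m}(-j)[s]$ with $j\ge0$ and $s\le m-\nu$.*

*Proof.* All sheaves in this proof are on $\mathbb P^m$. By Beilinson's resolution of the diagonal, $A$ is built from
$$R\Gamma(A\otimes\Omega^j(j))\otimes\mathcal O(-j)[j],\qquad0\le j\le m.$$
The Koszul complex gives a left resolution of $\Omega^j(j)$ of length $m-j$ by sums of $\mathcal O(-1),\dots,\mathcal O(j-m-1)$. Hence $R\Gamma(A\otimes\Omega^j(j))$ lies in degrees at least $\nu-(m-j)$. After the shift by $j$ it lies in degrees at least $\nu-m$. ∎

Let $E$ be a bundle of rank $r$ on $X$. For a sequence $J=(j_1,\dots,j_l)$ with $1\le j_i\le a$, put
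$$G_J=E^*\otimes\Lambda^{j_1}N^*\otimes\cdots\otimes\Lambda^{j_l}N^*,\qquad\sigma_J=\sum(j_i+1).$$
Note that
$$\sigma_J+\sum(a-j_i)=l(a+1).\tag{2.3}$$

**Proposition 2.4.** *Let $E$ be nef, let $k\ge1$, and put $K=r-2+k(a+1)$. Then $E^*$ is built from*

1. *the objects $\mathcal O(-j)[s]$ with $j\ge0$ and $s\le K$, and*
2. *the objects $G_J[\sigma_J]$ with $J$ of length $k$.*

*Proof.* For any bundle $G$ on $X$, the complex $L\iota^*\iota_*G$ has cohomology sheaf $G\otimes\Lambda^jN^*$ in degree $-j$, for $0\le j\le a$. The triangle
$$L\iota^*\iota_*G\to G\to(\tau_{\le-1}L\iota^*\iota_*G)[1]$$
shows that $G$ is built from $L\iota^*\iota_*G$ and the objects $G\otimes\Lambda^jN^*[j+1]$ with $1\le j\le a$.

Apply this $k$ times, starting with $E^*$. Then $E^*$ is built from the objects in 2 and from the objects $L\iota^*\iota_*G_J[\sigma_J]$ with $J$ of length $l\le k-1$.

For such $J$, part 1 of (1.1) shows that $\iota_*G_J$ satisfies the hypothesis of (2.2) with $m=n+a$ and $\nu=n-(r-1)-\sum(a-j_i)$. So $L\iota^*\iota_*G_J[\sigma_J]$ is built from objects $\mathcal O(-j)[s]$ with $j\ge0$ and, by (2.3),
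$$s\le a+(r-1)+l(a+1)\le K.\qquad∎$$

## §3. Towers of line bundles

Let $E$ be a bundle of rank $r\ge1$, and let $w\ge0$ be an integer such that $E$ and $E^*(w)$ are nef. Put
$$k=\lfloor w/e\rfloor+1,\qquad K=r-2+k(a+1).$$
Then $ke>w$. The first inequality of Theorem 4.3 is equivalent to
$$n>K+r\quad\text{and}\quad n>K+a+w+1.\tag{3.1}$$

**Theorem 3.2.** *If (3.1) holds, then $E$ has a tower whose layers are, in order,*
$$V_w\otimes\mathcal O(w),\ \ V_{w-1}\otimes\mathcal O(w-1),\ \dots,\ V_0\otimes\mathcal O,$$
*where each $V_\alpha$ is a finite dimensional graded vector space lying in degrees between $-w$ and $K$.*

*Proof.* We first kill the low cohomology of $E$ in the twists $-w,\dots,0$, and then show that nothing is left.

Set $C_{w+1}=E$. For $\alpha=w,\dots,0$ define
$$V_\alpha=\bigoplus_{i\le K}H^i(C_{\alpha+1}(-\alpha))[-i],\qquad W_\alpha=V_\alpha\otimes\mathcal O(\alpha),$$
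and let $C_\alpha$ be the cone of the evaluation map $W_\alpha\to C_{\alpha+1}$. By descending induction, $C_{\alpha+1}$ and $V_\alpha$ lie in degrees at least $\alpha-w$. We claim that
$$H^i(C_\alpha(-\beta))=0\qquad\text{for }\beta\ge\alpha,\ i\le K.\tag{3.3}$$
For $\alpha=w+1$ this is part 1 of (1.1) applied to $E(-w)$, because $K\le n-r$. Assume it holds for $\alpha+1$.

If $\beta>\alpha$, Kodaira vanishing gives $H^i(W_\alpha(-\beta))=0$ for $i<n-w$, and so for $i\le K+1$. Thus (3.3) passes to $C_\alpha$.

If $\beta=\alpha$, then (1.5) shows that $H^i(W_\alpha(-\alpha))$ is the degree $i$ part of $V_\alpha$ for $i<n-a-w$, and so for $i\le K+1$. This group maps isomorphically to $H^i(C_{\alpha+1}(-\alpha))$ for $i\le K$, and it is zero for $i=K+1$. This proves (3.3).

Put $C=C_0$. It suffices to show that $C=0$, since the fibers of the maps $E\to C_\alpha$ then form the required tower. As $C$ is built from $E$ and the $W_\alpha[1]$, the identity of $C$ will vanish once we know that
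$$\operatorname{Hom}(W_\alpha[1],C)=0\quad\text{and}\quad\operatorname{Hom}(E,C)=0.$$
The first group is a sum of groups $H^{i-1}(C(-\alpha))$ with $i\le K$, which vanish by (3.3).

The second group is $H^0(E^*\otimes C)$, and we apply (2.4). The objects of the first kind contribute $H^s(C(-j))$ with $j\ge0$ and $s\le K$. These groups vanish by (3.3).

It remains to show that $H^{\sigma_J}(G_J\otimes C)=0$ for $J$ of length $k$. Now $C$ is built from $E$ and from objects $\mathcal O(\alpha)[s]$ with $\alpha\le w$ and $s\le w+1$. So it is enough to prove that
$$H^{\sigma_J}(G_J\otimes E)=0\quad\text{and}\quad H^{\sigma_J+s}(G_J(\alpha))=0.\tag{3.4}$$
Write
$$G_J\otimes E=E^*\otimes E(-w)\otimes\bigotimes_i\Lambda^{j_i}(N^*(e))\otimes\mathcal O\Big(w-e\sum j_i\Big).$$
The last factor is negative, since $e\sum j_i\ge ke>w$. By (1.1) and (2.3), the first group in (3.4) vanishes if $k(a+1)+2(r-1)<n$, that is, if $K+r<n$.

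In the same way, using $\alpha-e\sum j_i<0$, the second group vanishes if $k(a+1)+(r-1)+(w+1)<n$, that is, if $K+w+2<n$. Both inequalities follow from (3.1). ∎

The spaces $V_\alpha$ could a priori be very large, with cancellation between even and odd degrees. We exclude this next.

## §4. Traces and the rank of $E$

For $A,B\in D(X)$ put
$$\operatorname{Hom}^p(A,B)=\operatorname{Hom}(A,B\otimes\Omega^p[p]),\qquad\operatorname{Hom}^\bullet=\bigoplus_p\operatorname{Hom}^p,$$
and compose such morphisms using the wedge product.

The object $\bigoplus\Omega^p[p]$ is the symmetric algebra of $\Omega^1[1]$, so it is a commutative algebra in $D(X)$. With these morphisms the objects of $D(X)$ therefore form a symmetric monoidal category in which every object has a dual. Traces take values in the commutative ring $\bigoplus H^p(\Omega^p)$. They are linear over this ring and invariant under cyclic permutations, and the identity of $\mathcal O[i]$ has trace $(-1)^i$.

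The Atiyah class $\mathrm{at}_A\in\operatorname{Hom}^1(A,A)$ commutes with all morphisms of $D(X)$ and vanishes on sums of shifts of $\mathcal O$. With the appropriate sign convention, $\operatorname{tr}(\mathrm{at}_A^i)=i!\,\mathrm{ch}_i(A)$. See [BF].

Let $E$ be a bundle of rank $r$ and let $T\in\operatorname{Hom}^\bullet(E,E)$. Expanding the antisymmetrizer on $E^{\otimes l}$ in cycles gives
$$
\sum_{l\ge0}\operatorname{tr}(\Lambda^lT)\,x^l=\exp\Big(\sum_{i\ge1}(-1)^{i-1}\operatorname{tr}(T^i)\frac{x^i}{i}\Big).\tag{4.1}
$$
The coefficient of $x^{r+1}$ is zero, because $\Lambda^{r+1}E=0$.

**Lemma 4.2.** *Let $E$ be a bundle of rank $r$ with a tower of $s$ layers, each a direct sum of objects $\mathcal O(\beta)[i]$. Suppose that one layer is a sum of shifts of $\mathcal O(\alpha)$, that one of these shifts is odd, and that $\mathcal O(\alpha)$ occurs in no other layer. Then*
$$c_{r-\mu}(E(-\alpha))\,h^{(\mu+1)(s-1)}=0\qquad\text{for }0\le\mu\le r.$$

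*Proof.* After twisting we may assume $\alpha=0$. Let $E_0\to\cdots\to E_s=E$ be the tower, and let the given layer $M$ be the $l$-th. Let $B$ and $B'$ be the cones of $E_{l-1}\to E$ and $E_l\to E$. The octahedral axiom gives triangles
$$E_{l-1}\to E_l\xrightarrow{\pi}M,\qquad M\xrightarrow{\lambda}B\to B',$$
in which $\lambda\pi$ equals the composite $E_l\to E\to B$.

By (1.6), $h$ kills $\operatorname{Hom}^\bullet$ in both directions between $M$ and any shift of another layer. By the long exact sequences, $h^{l-1}$ kills $\operatorname{Hom}^\bullet(M,E_{l-1}[1])$ and $h^{s-l}$ kills $\operatorname{Hom}^\bullet(B'[-1],M)$. These groups contain the connecting morphisms of the two triangles. Hence there are
$$u\in\operatorname{Hom}^{l-1}(M,E_l),\quad v\in\operatorname{Hom}^{s-l}(B,M)\qquad\text{with}\qquad\pi u=h^{l-1},\quad v\lambda=h^{s-l}.$$

Let $f\in\operatorname{Hom}^\bullet(M,E)$ and $g\in\operatorname{Hom}^\bullet(E,M)$ be induced by $u$ and $v$. By naturality of the Atiyah class,
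$$g\,\mathrm{at}_E^i\,f=v\lambda\pi\,\mathrm{at}_{E_l}^i\,u=v\lambda\,\mathrm{at}_M^i\,\pi u.$$
This equals $h^{s-1}$ for $i=0$ and is zero for $i>0$.

Let $p$ be the projection of $M$ onto one summand that is an odd shift of $\mathcal O$, and put $\phi=fpg$. Then $\operatorname{tr}(\phi^i)=-h^{i(s-1)}$ for $i\ge1$. Any word containing both $\mathrm{at}_E$ and $\phi$ has trace zero, because a cyclic permutation of it contains $g\,\mathrm{at}_E^i\,f$ with $i>0$.

For scalars $y,z$, apply (4.1) to $T=z\,\mathrm{at}_E+y\phi$. The right side becomes
$$\Big(\sum_jc_j(E)z^jx^j\Big)\big(1+yh^{s-1}x\big)^{-1}.$$
The coefficient of $x^{r+1}$ vanishes identically in $y$ and $z$. Its term in $z^{r-\mu}y^{\mu+1}$ gives the result. ∎

**Theorem 4.3.** *Let $E$ be a bundle of rank $r$ with $E$ and $E^*(w)$ nef, and let $k=\lfloor w/e\rfloor+1$. Assume*
$$n\ge r+k(a+1)+\max(r-1,\,a+w)\quad\text{and}\quad n\ge\max(3,k+1)\,r-3.$$
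*Then $E$ has a filtration by subbundles with quotients $\mathcal O(\alpha)$, $0\le\alpha\le w$. If $w<e$, then $E$ is the direct sum of these quotients.*

*Proof.* Take the tower of (3.2), with layers $W_\alpha=V_\alpha\otimes\mathcal O(\alpha)$. Let $\chi_\alpha$ be the Euler characteristic of $V_\alpha$, so that $\sum\chi_\alpha=r$. The first hypothesis gives $r+w<n$.

*All $\chi_\alpha$ are nonnegative.* Put
$$F(z)=\prod_{\alpha=0}^w(1+(\alpha+1)z)^{\chi_\alpha},\qquad Q(z)=\prod_{\alpha=0}^w(1+(\alpha+1)z).$$
The total Chern class of $E(1)$ is $F(h)$. So $F$ agrees modulo $z^{n+1}$ with a polynomial $P$ of degree at most $r$. The function $R=QF'/F$ is a polynomial of degree at most $w$. Then $QP'-RP$ is divisible by $z^n$ and has degree at most $r+w<n$, so it is zero. Therefore $F=P$, and no $\chi_\alpha$ is negative.

*No $V_\alpha$ has an odd part.* Suppose that exactly $m\ge1$ of the $V_\alpha$ have one. We begin by shortening the tower.

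Since $w+1\le ke$, we can divide $\{0,\dots,w\}$ into at most $k$ intervals, each containing at most $e$ integers. Deleting the $m$ indices with an odd part leaves at most $m+k$ intervals.

If $\alpha<\beta$ lie in one of the remaining intervals, then $\operatorname{Hom}(W_\alpha,W_\beta[1])$ is a sum of groups $H^i(\mathcal O(\beta-\alpha))$. Here $i$ is odd, $i\le K+w+1<n-a$, and $\beta-\alpha<e$, so these groups vanish by (1.5). The layers belonging to one interval may therefore be merged into a single layer, which is their direct sum.

Discard the zero layers, and let $q$ be the number of merged layers that remain. The new tower has $m+q$ layers, with
$$q\le m+k,\qquad m+q\le w+1.$$
Among the $m$ indices with an odd part, choose $\alpha$ so that $\mu=\chi_\alpha$ is as small as possible. Each merged layer contributes at least $1$ to $\sum\chi_\beta=r$, so
$$\mu m+q\le r.\tag{4.4}$$

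Since every $\chi_\beta$ is nonnegative,
$$c_{r-\mu}(E(-\alpha))=\prod_{\beta\ne\alpha}(\beta-\alpha)^{\chi_\beta}\,h^{r-\mu},$$
and the coefficient is nonzero. Thus (4.2) gives $h^\delta=0$, where
$$\delta=r-\mu+(\mu+1)(m+q-1).$$
We reach a contradiction by showing that $\delta\le n$.

If $\mu=0$, then $\delta=r+m+q-1\le r+w<n$.

If $\mu\ge1$, write
$$\delta=(r-1)+(\mu m+q)+\big(\mu(q-2)+m\big).$$
Decompose $q-2=q'+q''$ with $q'=\min(q-2,m)$, so that $0\le q''\le\max(0,k-2)$. We have $(\mu-1)(m-q')\ge0$. Together with (4.4) this gives
$$\mu q'+m\le\mu m+q'\le r-2.$$
Also $\mu q''\le r\max(0,k-2)$. Hence
$$\delta\le(r-1)+r+(r-2)+r\max(0,k-2)=\max(3,k+1)\,r-3\le n.$$

*Conclusion.* Every layer of the original tower now has cohomology sheaves in even degrees only. The long exact sequences of cohomology sheaves therefore break into short ones. As $E$ lies in degree zero, so does every $V_\alpha$, and the tower is a filtration by subbundles.

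If $w<e$, then $H^1(\mathcal O(\beta-\alpha))=0$ for $0\le\alpha,\beta\le w$ by (1.5), and the filtration splits. ∎

## §5. Complete intersections

**Theorem 5.1.** *Let $X^n\subset\mathbb P^{n+a}$ be a smooth variety satisfying (0.1) for integers $1\le e\le d$, and let $k=\lfloor d/e\rfloor$. If*
$$n\ge(k+2)a+k+(d-e),$$
*then $X$ is a complete intersection of hypersurfaces of degrees between $e$ and $d$.*

*Proof.* Apply (4.3) with $E=N(-e)$, $r=a$ and $w=d-e$. The two definitions of $k$ agree. The first inequality of (4.3) is our hypothesis, and the second follows from it. Hence $N$ has a filtration with quotients $\mathcal O(d_1),\dots,\mathcal O(d_a)$, where $e\le d_s\le d$.

We claim that for every $l\ge0$,
$$H^i(\mathcal O(t))=0\qquad\text{if }t<(l+1)e\ \text{ and }\ 0<i<n-a-l.$$
For $l=0$ this is (1.5). For $l>0$ and $j\ge1$, the bundle $S^jN^*(t)$ is filtered by line bundles $\mathcal O(t')$ with $t'<le$. Its $H^{i+1}$ vanishes by induction, and (1.3) proves the claim.

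Take $l=k$. Since $d<(k+1)e$ and $n-a-k>1$, we obtain $H^1(\mathcal O(t))=0$ for all $t\le d$. It follows that $N^*=\bigoplus\mathcal O(-d_s)$, and that $H^1(S^jN^*(d_s))=0$ for all $j$ and $s$.

Let $\xi_s\in H^0((\mathcal I/\mathcal I^2)(d_s))$ be the section given by the $s$-th summand. By the last vanishing, it lifts compatibly to every $(\mathcal I/\mathcal I^j)(d_s)$. By (1.2) with $i=0$, it comes from a form $f_s$ of degree $d_s$ that vanishes on $X$.

The $\xi_s$ generate $N^*$, so the scheme $\{f_1=\cdots=f_a=0\}$ coincides with $X$ in a neighborhood of $X$. This scheme is connected, because it is defined in $\mathbb P^{n+a}$ by fewer than $n+a$ forms. Hence it equals $X$. ∎

The case $k=1$ reads as follows.

**Corollary 5.2.** *If (0.1) holds with $d<2e$, and $n>3a+(d-e)$, then $X$ is a complete intersection.*

**Corollary 5.3.** *Let $X$ be smooth and cut out by equations of degree at most $d$, with $K_X=\mathcal O(ad-n-a-1-w)$. If $w<d/2$ and $n>3a+w$, then $X$ is a complete intersection.*

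*Proof.* The bundle $N^*(d)$ is globally generated. By adjunction its determinant is $\mathcal O(w)$, so $w\ge0$. Then $N(w-d)\simeq\Lambda^{a-1}(N^*(d))$ is globally generated too. Apply (5.2) with $e=d-w$. ∎

**Corollary 5.4.** *Let $X^n\subset\mathbb P^{n+a}$ be any variety cut out by equations of degree at most $d$, and let $b=\dim X_{sing}$. If $n-(b+1)\ge(d+2)a+2d-1$, then $X$ is a complete intersection.*

*Proof.* A general linear section of codimension $b+1$ is a smooth variety on which $N(-1)$ and $N^*(d)$ are globally generated. It is a complete intersection by (5.1) with $e=1$.

Now let $Y$ be a variety whose general hyperplane section $Y'$ is a complete intersection of positive dimension. Then $H^1(\mathcal I_{Y'}(t))=0$ for all $t$, so $H^1(\mathcal I_Y(t-1))\to H^1(\mathcal I_Y(t))$ is onto. These groups vanish for $t<0$, and hence for all $t$. So the equations of $Y'$ lift to $Y$, and the lifts generate the ideal of $Y$ by Nakayama's lemma. Apply this $b+1$ times. ∎

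**Remark 5.5.** Let $\omega$ be a Kähler form in the hyperplane class. Suppose $N$ has a Hermitian metric whose curvature satisfies
$$e\,\omega\otimes\mathrm{Id}\ \le\ \tfrac{i}{2\pi}\Theta\ \le\ d\,\omega\otimes\mathrm{Id}$$
in the sense of Griffiths. Then (0.1) holds. Conversely, a smooth complete intersection of degrees between $e$ and $d$ carries such a metric. In the range of (5.1), these complete intersections are therefore characterized by curvature pinching, and (5.2) is the strictly $\frac12$-pinched case.

**Remark 5.6.** Removing the term $d-e$ from (5.2) would settle the splitting conjecture for rank two bundles in large dimension. Indeed, let $F$ be a rank two bundle on $\mathbb P^{n+2}$. For $t\gg0$, the zero locus of a general section of $F(t)$ satisfies (0.1) with $d-e$ fixed and $d/e$ close to $1$. It is a complete intersection only if $F$ splits.

The factor $\lfloor d/e\rfloor$ in (5.1) comes mainly from applying (1.1) to a product of $k$ exterior powers of $N^*$. We do not know whether it can be replaced by a constant.
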